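# Local existence for the Pitaevskii model of superfluidity: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jayanti and Trivisa stated a local existence theorem for a coupled Schrödinger–Navier–Stokes system in a bounded domain of $\mathbb R^3$. Their statement imposes Dirichlet conditions and also requires normal derivatives to vanish. We show that these extra requirements make it false. With Dirichlet conditions alone we prove all its other conclusions, with the same Sobolev exponents and for a larger class of data. The proof consists of three linear lemmas and one application of Schauder's theorem.

## 1. Introduction

Let $\Omega\subset\mathbb R^3$ be a smooth bounded domain. Fix $\Lambda,\mu,\nu>0$ and
$$s=\tfrac32+\delta,\qquad 0<\delta<\tfrac12 .$$
Put $Q=(0,T)\times\Omega$. We write $CY$, $L^pY$, $H^1Y$ for $C([0,T];Y)$, $L^p(0,T;Y)$, $H^1(0,T;Y)$. Let $V^0$ and $V^1$ be the closures in $L^2$ and $H^1$ of the divergence-free fields in $C_c^\infty(\Omega)$.

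The Pitaevskii model [11, 8] couples a wavefunction $\psi$, a divergence-free velocity $u$ and a density $\rho$ through
$$B\psi=-\tfrac12\Delta\psi+iu\cdot\nabla\psi+\tfrac12|u|^2\psi+\mu|\psi|^2\psi .$$
Its Schrödinger equation is $\partial_t\psi+\Lambda B\psi=\frac i2\Delta\psi-i\mu|\psi|^2\psi$. Set $a=(\Lambda+i)/2$ and
$$N(\psi,u)=-\Lambda\big(iu\cdot\nabla\psi+\tfrac12|u|^2\psi\big)-(\Lambda+i)\mu|\psi|^2\psi,$$
$$S(\psi,u)=2\Lambda\operatorname{Re}(\bar\psi B\psi),\qquad F(\psi,u)=-2\Lambda\operatorname{Im}(\nabla\bar\psi\,B\psi).$$
With gradient terms absorbed into the pressure, the system is
$$\partial_t\psi-a\Delta\psi=N,\qquad \partial_t\rho+\operatorname{div}(\rho u)=S,\qquad \partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)-\nu\Delta u+\nabla p=F .$$

A **solution** is a triple with the regularity
$$\psi\in C(H^{s+1}\cap H^1_0)\cap L^2H^{s+2},\qquad u\in C(H^s\cap V^1)\cap L^2H^2,\qquad \rho\in L^\infty(Q)\cap CL^2 \tag{1}$$
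that takes the initial values $(\psi_0,u_0,\rho_0)$, satisfies the equation for $\psi$ a.e., and satisfies
$$\Big[\int_\Omega\rho\sigma\Big]_0^t=\int_0^t\!\!\int_\Omega \rho(\partial_t\sigma+u\cdot\nabla\sigma)+S\sigma, \tag{2}$$
$$\Big[\int_\Omega\rho u\cdot\Phi\Big]_0^t=\int_0^t\!\!\int_\Omega \rho u\cdot(\partial_t\Phi+u\cdot\nabla\Phi)-\nu\nabla u:\nabla\Phi+F\cdot\Phi \tag{3}$$
for all $t\le T$, $\sigma\in H^1(Q)$ and $\Phi\in H^1V^0\cap L^2V^1$. In the class (1), this is equivalent to the integral identities of [8, Definition 2.1], as one sees by cutting off the test functions in time.

### Previous results

Jayanti and Trivisa [8, Theorem 2.3] assert local existence and the energy equality for $\psi_0\in H_0^{s+1}$, $u_0\in H^s_d$ and $0<m\le\rho_0\le M$. Here $H_0^r$ and $H^r_d$ are the $H^r$-closures of $C_c^\infty(\Omega)$ and of its divergence-free fields. Besides (1), they assert that $\psi\in CH_0^{s+1}\cap L^2H_0^{s+2}$ and $u\in CH^s_d\cap L^2H^2_d$. This adds the boundary conditions
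$$\partial_n\psi=\partial_n^2\psi=\partial_n^3\psi=0,\qquad \partial_nu=0. \tag{4}$$
Their argument uses a hierarchy of nonlinear energy estimates, a semi-Galerkin scheme built on operators of orders ten and four, an inner fixed point and a passage to the limit. Weak–strong uniqueness is studied in [9].

Jang, Jayanti and Kukavica [6, 7] treat small data on $\mathbb T^2$ and $\mathbb T^3$, with an added drag term, and obtain global solutions. They also use a hierarchy of estimates and a semi-Galerkin scheme, and in three dimensions they add maximal $L^p$ regularity. Their velocity lies in $CH^1\cap L^2H^2$, which falls short of (1). I know of no other existence proof for this model.

### What is new

**Theorem 1.** *Let $\psi_0\in H^{s+1}$ with $\psi_0=\Delta\psi_0=0$ on $\partial\Omega$, let $u_0\in H^s\cap V^1$, and let $0<m\le\rho_0\le M$ a.e. For each $\varepsilon\in(0,m)$ there are $T>0$ and a solution with*
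$$\varepsilon\le\rho\le\bar M:=M+m-\varepsilon .$$
*The time $T$ depends on the data only through $m$, $M$, $\|\psi_0\|_{H^{s+1}}$ and $\|u_0\|_{H^s}$. For every $t\in[0,T]$,*
$$E(t)+\int_0^t\big(\nu\|\nabla u\|_{L^2}^2+2\Lambda\|B\psi\|_{L^2}^2\big)=E(0),\qquad E=\tfrac12\int_\Omega\rho|u|^2+|\nabla\psi|^2+\mu|\psi|^4 . \tag{5}$$

Theorem 1 covers all data allowed in [8] and gives every conclusion of that theorem except (4). The omission is unavoidable, because **the theorem as stated in [8] is false**. Each of the two first-order conditions in (4) already fails on its own.

**Theorem 2.** *Let $\Omega$ be the unit ball, $\rho_0=1$, and $T>0$ arbitrary.*

*(a) If $\psi_0=(1-|x|^2)^3$ and $u_0=0$, no solution has $\partial_n\psi=0$ on $(0,T)\times\partial\Omega$.*

*(b) If $\psi_0=0$ and $u_0=(1-|x|^2)^2\,e_3\times x$, no solution has $\partial_nu=0$ on $(0,T)\times\partial\Omega$.*

*In both cases $\psi_0\in H_0^{s+1}$ and $u_0\in H^s_d$.*

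The proof of Theorem 1 works only at the regularity of the data, where $\psi$, $\nabla\psi$ and $u$ are bounded. It solves three linear equations in succession. It needs no nonlinear energy estimate, no approximation of the coupled system and no $L^p$ parabolic theory.

The main point is Lemma 5, which propagates $H^s$ regularity of the velocity when the density is merely bounded. This also fills a gap in [8, §3.4]. There $u\in L^\infty H^s$ is deduced from $u\in L^2H^2\cap H^1L^2$, which gives only $u\in CH^1$.

Several ideas are borrowed. Controlling the density through $\|S\|_{L^1L^\infty}$, and exploiting the parabolic character of the equation for $\psi$, come from [8, 6, 7]. Lemma 4 is the argument of DiPerna and Lions [2]. Lemma 5 is an abstract form of Hoff's time-weighted estimates [5] combined with interpolation, as used for inhomogeneous fluids in [10, 4].

## 2. Standard tools

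Let $P$ be the orthogonal projection of $L^2$ onto $V^0$ and let $A=-P\Delta$ be the Stokes operator. Let $P_n$ be the orthogonal projection of $L^2$ onto the span of its first $n$ eigenfunctions, which are smooth on $\bar\Omega$. With $\Delta_D$ the Dirichlet Laplacian, put
$$X^r=D\big((-\Delta_D)^{r/2}\big),\qquad V^r=D(A^{r/2}).$$
In both scales the norm is $\|f\|_r^2=\sum_k\lambda_k^r|f_k|^2$, where $\lambda_k$ are the eigenvalues and $f_k$ the coefficients of $f$. We use Schauder's fixed point theorem and the following facts.

**(F1) Sobolev spaces.** $H^s(\Omega)$ is an algebra, $H^r\subset C(\bar\Omega)$ for $r>3/2$, and $H^{s-1}\subset L^3$.

**(F2) Domains of powers** [3, Theorem 3.1 and Corollary 3.2]. For $1\le r\le2$ we have $X^r=H^r\cap H_0^1$ and $V^r=H^r\cap V^1$, with equivalent norms. Also $X^{s-1}=H_0^{s-1}$, and $X^r\subset H^r$ continuously for all $r\ge0$. Consequently
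$$X^{s+1}=\{f\in H^{s+1}:f=\Delta f=0\text{ on }\partial\Omega\},$$
and the data of Theorem 1 satisfy $(\psi_0,u_0)\in X^{s+1}\times V^s$.

**(F3) Interpolation of weighted $\ell^2$ spaces** [1, Chapter 5]. Suppose a linear map has norm at most $C_j$ from $V^{p_j}$ to $V^{q_j}$ for $j=0,1$. Then for $0<\theta<1$ it has norm at most $C_0^{1-\theta}C_1^\theta$ from $V^{(1-\theta)p_0+\theta p_1}$ to $V^{(1-\theta)q_0+\theta q_1}$.

**(F4) Commutator lemma** [2, Lemma II.1]. Let $w\in L^1H^1(\mathbb R^3)$ be divergence-free and let $\rho$ be bounded. If the subscript $\eta$ denotes mollification in $x$, then $w\cdot\nabla\rho_\eta-(\operatorname{div}(\rho w))_\eta\to0$ in $L^1L^2_{\rm loc}$ as $\eta\to0$.

## 3. Three linear lemmas

In Sections 3 and 4 we take $T\le1$, and a prime denotes a time derivative.

**Lemma 3 (wavefunction).** *For $\psi_0\in X^{s+1}$ and $g\in L^2X^s$, the problem $\psi'-a\Delta\psi=g$, $\psi(0)=\psi_0$ has a unique solution in $L^2X^{s+2}\cap H^1X^s$. It lies in $CX^{s+1}$, and*
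$$\|\psi\|_{CX^{s+1}}+\|\psi\|_{L^2X^{s+2}}+\|\psi'\|_{L^2X^s}\le C(\Lambda)\big(\|\psi_0\|_{s+1}+\|g\|_{L^2X^s}\big).$$

*Proof.* The coefficients are determined by $\psi_k'+a\lambda_k\psi_k=g_k$. Since $\beta=\operatorname{Re}a>0$, Young's inequality gives
$$(|\psi_k|^2)'+\beta\lambda_k|\psi_k|^2\le|g_k|^2/(\beta\lambda_k).$$
Integrate, multiply by $\lambda_k^{s+1}$ and sum. This bounds $\|\psi\|^2_{L^2X^{s+2}}$ and $\sum_k\lambda_k^{s+1}\sup_t|\psi_k|^2$, so the series converges in $CX^{s+1}$. The equation then bounds $\psi'$. ∎

**Lemma 4 (density).** *Let $w\in CV^1\cap L^\infty(Q)$, $q\in L^2L^\infty$ and $m\le\rho_0\le M$. There is a unique $\rho\in L^\infty(Q)$ such that*
$$\int_Q\big(\rho(\sigma'+w\cdot\nabla\sigma)+q\sigma\big)+\int_\Omega\rho_0\sigma(0)=0\qquad\text{for all }\sigma\in C_c^\infty([0,T)\times\mathbb R^3). \tag{6}$$
*It lies in $CL^2$ and satisfies (2) with $(w,q)$ in place of $(u,S)$. Moreover,*
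$$m-\|q\|_{L^1L^\infty}\le\rho\le M+\|q\|_{L^1L^\infty}, \tag{7}$$
$$\|\rho(t)\|_{L^2}^2=\|\rho_0\|_{L^2}^2+2\int_0^t\!\!\int_\Omega q\rho . \tag{8}$$

*Proof.* The field $P_nw$ is smooth in $x$, divergence-free and zero on $\partial\Omega$, so its flow $Y_n$ preserves $\Omega$ and Lebesgue measure. The formula
$$\rho_n(t,Y_n(t,x))=\rho_0(x)+\int_0^tq(\tau,Y_n(\tau,x))\,d\tau$$
solves (6) for the field $P_nw$ and obeys (7). Since $P_nw\to w$ in $L^2(Q)$, a weak-* limit point of $\rho_n$ satisfies (6) and (7).

Now let $\rho$ be any bounded solution of (6). Extend $\rho,\rho_0,w,q$ by zero to $\mathbb R^3$ and mollify. By (F4),
$$\rho_\eta'+w\cdot\nabla\rho_\eta=g_\eta,\qquad g_\eta\to q\text{ in }L^1L^2(\mathbb R^3).$$
Since $\operatorname{div}w=0$, we have $(\|\rho_\eta\|_{L^2}^2)'=2\int g_\eta\rho_\eta$. The same identity for differences gives
$$\|\rho_\eta-\rho_\theta\|_{CL^2}\le\|(\rho_0)_\eta-(\rho_0)_\theta\|_{L^2}+\|g_\eta-g_\theta\|_{L^1L^2}.$$
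Hence $\rho_\eta\to\rho$ in $CL^2$ and (8) holds. Applying (8) to the difference of two solutions proves uniqueness. Time cut-offs and the density of smooth functions in $H^1(Q)$ turn (6) into (2). ∎

**Lemma 5 (velocity).** *Let $\rho\in CL^2$ with $\varepsilon\le\rho\le\bar M$. Suppose that for each $z\in V^2$ the function $t\mapsto\int_\Omega\rho|z|^2$ is Lipschitz, with*
$$\Big|\frac d{dt}\int_\Omega\rho|z|^2\Big|\le\kappa\|z\|_0\|z\|_1,\qquad\text{where }\kappa^2T\le1. \tag{9}$$
*Let $1\le r<2$, $u_0\in V^r$ and $f\in L^\infty L^2$. Then the problem*
$$P(\rho u')+\nu Au=Pf,\qquad u(0)=u_0$$
*has a unique solution in $L^2V^2\cap H^1V^0$. It lies in $CV^r$, and*
$$\sup_t\|u(t)\|_r+\|u\|_{L^2V^2}+\|u'\|_{L^2V^0}\le C\big(\|u_0\|_r+T^{1-r/2}\|f\|_{L^\infty L^2}\big), \tag{10}$$
*where $C$ depends only on $\Omega,r,\nu,\varepsilon,\bar M$.*

*Proof.* Testing with $u'$ gives
$$\int_\Omega\rho|u'|^2+\frac\nu2\big(\|u\|_1^2\big)'=(f,u'), \tag{11}$$
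which proves uniqueness.

On the range of $P_n$ define $G(t)z=P_n(\rho(t)z)$. This matrix is symmetric, $\varepsilon\le G\le\bar M$, and it is Lipschitz in $t$ by (9) and polarization. For a.e. $t$ it satisfies $|(G'z,z)|\le\kappa\|z\|_0\|z\|_1$ for all $z$. Let $u_n$ solve the linear ODE
$$Gu_n'+\nu Au_n=P_nf,\qquad u_n(0)=P_nu_0 .$$
Identity (11) holds for $u_n$. Together with the ODE and $T^{1/2}\le T^{1-r/2}$, it bounds the two $L^2$ norms in (10) for $u_n$. To bound the first term we study the homogeneous equation. All constants below are independent of $n$.

*The homogeneous equation.* Let $v(t)=U(t,\tau)v(\tau)$ solve $Gv'+\nu Av=0$. Then $v'$ is Lipschitz and $Gv''+G'v'+\nu Av'=0$. Therefore
$$(Gz,z)'+2\nu\|z\|_1^2=\pm(G'z,z),$$
with the plus sign for $z=v$ and the minus sign for $z=v'$. The right side is at most $\nu\|z\|_1^2+\frac{\kappa^2}{4\nu\varepsilon}(Gz,z)$. Since $\kappa^2T\le1$, Gronwall's lemma gives
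$$\|z(t)\|_0^2+\int_\tau^t\|z\|_1^2\le C\|z(\tau)\|_0^2\qquad(z=v\text{ or }v').$$
The equation also gives $\varepsilon\|v'\|_0\le\nu\|v\|_2\le\bar M\|v'\|_0$, and hence
$$(\|v\|_1^2)'=-\tfrac2\nu(Gv',v')\le-c\|v\|_2^2 .$$
Thus for all $\tau<t$,
$$\|v(t)\|_j\le C\|v(\tau)\|_j\quad(j=0,1,2),\qquad \int_\tau^t\|v\|_{j+1}^2\le C\|v(\tau)\|_j^2\quad(j=0,1).$$
Averaging the first bound over starting times in $(\tau,t)$ and using the second, we get
$$(t-\tau)\|v(t)\|_{j+1}^2\le C\int_\tau^t\|v\|_{j+1}^2\le C\|v(\tau)\|_j^2\qquad(j=0,1).$$
Applying this on the two halves of $[\tau,t]$ gives $\|v(t)\|_2\le C(t-\tau)^{-1}\|v(\tau)\|_0$. By (F3),
$$\|U(t,\tau)P_n\|_{V^r\to V^r}\le C,\qquad\|U(t,\tau)P_n\|_{V^0\to V^r}\le C(t-\tau)^{-r/2}.$$

*Existence.* Since $r<2$, Duhamel's formula
$$u_n(t)=U(t,0)P_nu_0+\int_0^tU(t,\tau)G(\tau)^{-1}P_nf(\tau)\,d\tau$$
completes the proof of (10) for $u_n$. A subsequence converges weakly in $L^2V^2\cap H^1V^0$, hence weakly in $V^0$ at every time. Its limit $u$ solves the linear problem and satisfies (10).

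*Continuity.* Let $u^k$ be the solution with data $(P_ku_0,f)$. It is continuous in $V^0$ and, by (10), bounded in $V^{\tilde r}$ for $r<\tilde r<2$. So $u^k\in CV^r$. By linearity and (10),
$$\sup_t\|u-u^k\|_r\le C\|u_0-P_ku_0\|_r\to0 ,$$
and therefore $u\in CV^r$. ∎

## 4. Proof of Theorem 1

Let $C_*$ be the larger of the constants in Lemma 3 and in Lemma 5 with $r=s$. Put $R=1+C_*(\|\psi_0\|_{s+1}+\|u_0\|_s)$ and
$$K=\big\{(\phi,w)\in C(X^0\times V^0):\ \|\phi(t)\|_{s+1}\le R,\ \|w(t)\|_s\le R\text{ for all }t\big\}.$$
This is a nonempty closed convex subset of $C(X^0\times V^0)$. We write $C_R$ for constants that depend on $R$ and the fixed parameters but not on $T$.

**Step 1. The nonlinear terms.** For $(\phi,w)\in K$, the functions $\phi,\nabla\phi,w$ are bounded in the algebra $H^s\subset L^\infty$, and $\Delta\phi,\nabla w$ are bounded in $L^3$. Each term of $N(\phi,w)$ has a factor $\phi$ or $w$, so it vanishes on $\partial\Omega$ and lies in $X^s$. Hence at each time
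$$\|N(\phi,w)\|_s+\|S(\phi,w)\|_{L^3}+\|F(\phi,w)\|_{L^2}+\|w\cdot\nabla w\|_{L^2}\le C_R, \tag{12}$$
$$\|S(\phi,w)\|_{L^\infty}\le C_R(1+\|\phi\|_{s+2})\qquad\text{if }\phi(t)\in X^{s+2}. \tag{13}$$

By interpolation, $K$ is continuously included in $C(X^{r+1}\times V^r)$ for $3/2<r<s$. So along a convergent sequence in $K$, the functions $\phi,\nabla\phi,w$ converge uniformly and $\Delta\phi,\nabla w$ converge in $CL^2$. Thus $N$, $S$, $F$ and $w\cdot\nabla w$ are continuous maps from $K$ to $CL^2$.

**Step 2. A map of $K$ into itself.** Given $(\phi,w)\in K$, we solve three linear problems in turn, with initial values $\psi_0,\rho_0,u_0$:
$$\psi'-a\Delta\psi=N(\phi,w), \tag{14}$$
$$\rho'+\operatorname{div}(\rho w)=S(\psi,w), \tag{15}$$
$$P(\rho u')+\nu Au=Pf,\qquad f=F(\psi,w)-S(\psi,w)w-\rho\,w\cdot\nabla w. \tag{16}$$

Lemma 3 and (12) give, for small $T$,
$$\|\psi\|_{CX^{s+1}}+\|\psi\|_{L^2X^{s+2}}+\|\psi'\|_{L^2X^s}\le C_*\|\psi_0\|_{s+1}+C_RT^{1/2}\le R. \tag{17}$$
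In particular $(\psi,w)\in K$. By (13) and (17),
$$\|S(\psi,w)\|_{L^1L^\infty}\le T^{1/2}\|S(\psi,w)\|_{L^2L^\infty}\le C_RT^{1/2}\le m-\varepsilon$$
for small $T$. So Lemma 4 solves (15), with $\varepsilon\le\rho\le\bar M$.

For $z\in V^2$, test (15) with $\sigma=|z|^2$. The bounds on $\|w\|_{L^\infty}$ and $\|S\|_{L^3}$, together with $V^1\subset L^6$, give
$$\Big|\frac d{dt}\int_\Omega\rho|z|^2\Big|=\Big|\int_\Omega2\rho\,(w\cdot\nabla z)\cdot z+S|z|^2\Big|\le C_R\|z\|_0\|z\|_1 .$$
Thus (9) holds for small $T$. Also $\|f\|_{L^\infty L^2}\le C_R$ by (12). Lemma 5 solves (16), and for small $T$,
$$\|u\|_{CV^s}+\|u\|_{L^2V^2}+\|u'\|_{L^2V^0}\le C_*\|u_0\|_s+C_RT^{1-s/2}\le R. \tag{18}$$
Fix $T$ satisfying these four smallness conditions. Then $\Gamma(\phi,w)=(\psi,u)$ maps $K$ into $K$.

**Step 3. The fixed point.** By (17) and (18), $\Gamma(K)$ is equicontinuous and takes values in a compact subset of $X^0\times V^0$. By Arzelà–Ascoli it is relatively compact.

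To prove that $\Gamma$ is continuous, let $(\phi_n,w_n)\to(\phi,w)$ in $K$, with corresponding solutions $\psi_n,\rho_n,u_n$. Every subsequence has a further subsequence along which $(\psi_n,u_n)$ converges to some $(\psi,u)$, both in $K$ and weakly in the Hilbert spaces of (17) and (18), while $\rho_n\to\rho$ weakly-* in $L^\infty(Q)$.

By Step 1, $\psi$ solves (14) and $\rho$ solves (15) in the sense of (6). Identity (8), applied to $\rho_n$ and to $\rho$, gives $\|\rho_n(t)\|_{L^2}\to\|\rho(t)\|_{L^2}$ for each $t$. The $L^2(Q)$ norms converge by dominated convergence, so $\rho_n\to\rho$ strongly in $L^2(Q)$. Since the $\rho_n$ are uniformly bounded, $\rho_nu_n'\to\rho u'$ and $f_n\to f$ weakly in $L^2(Q)$. Thus $u$ solves (16).

Uniqueness in the three lemmas gives $(\psi,u)=\Gamma(\phi,w)$. So $\Gamma$ is continuous, and Schauder's theorem provides a fixed point $(\psi,u)$.

With its density $\rho$, the fixed point has the regularity (1) by (F2). It satisfies the equation for $\psi$, identity (2), and
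$$P\big[\rho(u'+u\cdot\nabla u)+Su-\nu\Delta u-F\big]=0. \tag{19}$$
Note that $u\in H^1(Q)\cap L^\infty(Q)$. For $\Phi\in C^1([0,T];V^2)$ we may therefore take $\sigma=u\cdot\Phi$ in (2). Substituting (19) gives (3), which extends to all admissible $\Phi$ by density. So $(\psi,u,\rho)$ is a solution.

**Step 4. The energy equality.** Take $\sigma=\frac12|u|^2\in H^1(Q)$ in (2) and use (19):
$$\frac d{dt}\,\frac12\int_\Omega\rho|u|^2=-\nu\|\nabla u\|_{L^2}^2+\int_\Omega\big(F\cdot u-\tfrac12S|u|^2\big).$$
Next put $h=-\frac12\Delta\psi+\mu|\psi|^2\psi$. Then
$$\psi'=-ih-\Lambda B\psi,\qquad \bar h=\overline{B\psi}+iu\cdot\nabla\bar\psi-\tfrac12|u|^2\bar\psi .$$
Since $\psi\in H^1X^s$, the chain rule gives
$$\begin{aligned}\frac d{dt}\,\frac12\int_\Omega\big(|\nabla\psi|^2+\mu|\psi|^4\big)&=2\operatorname{Re}\int_\Omega\bar h\psi'=-2\Lambda\operatorname{Re}\int_\Omega\bar h\,B\psi\\&=-2\Lambda\|B\psi\|_{L^2}^2-\int_\Omega\big(F\cdot u-\tfrac12S|u|^2\big).\end{aligned}$$
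Adding the two identities and integrating proves (5). ∎

**Remark 6 (the boundary conditions on the data are necessary).** Any solution has $\psi'=a\Delta\psi+N\in CH^{s-1}$, and $s-1>\frac12$. Both $\psi'$ and $N$ have zero trace, so $\Delta\psi_0=0$ on $\partial\Omega$. The other conditions on $\psi_0$ and $u_0$ are contained in (1).

**Remark 7 (every solution with $\rho\ge\varepsilon$ satisfies (5)).** Let $t_0\le t\le t_1$ and $z=u(t)-u(t_0)$. On $[t_0,t]$, subtract (2) with $\sigma=u(t_0)\cdot z$ from (3) with $\Phi=z$:
$$\int_\Omega\rho(t)|z|^2=\int_{t_0}^t\!\int_\Omega\rho\,(u-u(t_0))\cdot(u\cdot\nabla z)+\big(\nu\Delta u+F-Su(t_0)-\rho u\cdot\nabla u(t_0)\big)\cdot z .$$
For $\omega=\max_{[t_0,t_1]}\|u-u(t_0)\|_0$ this gives $\varepsilon\omega^2\le C\omega\int_{t_0}^{t_1}(1+\|u\|_2)$. Hence $u\in H^1V^0$. Then (2) and (3) imply (19), the equation for $\psi$ gives $\psi\in H^1X^s$, and Step 4 applies.

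## 5. Proof of Theorem 2

The zero extensions of $\psi_0$ and $u_0$ lie in $H^3(\mathbb R^3)$ and $H^2(\mathbb R^3)$, and the latter is divergence-free. Shrinking their supports by a dilation and mollifying shows that $\psi_0\in H_0^3\subset H_0^{s+1}$ and $u_0\in H^2_d\subset H^s_d$.

Suppose a solution with the extra boundary condition exists. We test it against a function concentrated near the boundary. Write $r=|x|$ and $d=1-r$. Hardy's inequality in $W_0^{1,3}$ and (F1) give
$$\|v/d\|_{L^3}\le C\|v\|_{H^s}\qquad\text{if }v\in H^s\text{ vanishes on }\partial\Omega. \tag{20}$$

For large $\lambda$ let $k(r)=2e^{-\lambda}\sinh(\lambda r)/r$. As a function of $x$ it is smooth and satisfies $\Delta k=\lambda^2k$. Both $k$ and $\lambda^{-1}\partial_rk$ are nonnegative and increasing in $r$. On $[\frac12,1]$ both equal $e^{-\lambda d}(1/r+O(1/\lambda))$. So both are at most $3e^{-\lambda d/2}$ on $[0,1]$ and at least $\frac12e^{-\lambda d}$ on $[\frac12,1]$.

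*In case (a)*, set
$$v=\psi,\qquad g=N,\qquad\alpha=a,\qquad\zeta=k,\qquad j=2 .$$
Inequality (20) applies to $u$, $\psi$ and $\nabla\psi$. Each term of $N$ is a product of at least two of these bounded functions or their conjugates. Hence $g/d^2\in L^\infty L^{3/2}$.

*In case (b)*, we have $|N|\le C(|\psi|+|\nabla\psi|)$, so the $L^2$ energy estimate and Gronwall's lemma give $\psi=0$. Then $S=F=0$, and $\rho=1$ by uniqueness in Lemma 4, whose proof does not use $T\le1$. Now (3) reads $\partial_tu=P(\nu\Delta u-u\cdot\nabla u)$. Set
$$v=u,\qquad g=-u\cdot\nabla u,\qquad\alpha=\nu,\qquad\zeta=\lambda^{-1}e_3\times\nabla k,\qquad j=1 .$$
The field $\zeta$ is divergence-free and tangent to $\partial\Omega$, so $P\zeta=\zeta$. By (20) and $\nabla u\in L^\infty L^3$, we have $g/d\in L^\infty L^{3/2}$.

In both cases $\Delta\zeta=\lambda^2\zeta$, and $v=\partial_nv=0$ on $\partial\Omega$. Green's formula therefore has no boundary terms, and $y(t)=\int_\Omega v\cdot\zeta$ satisfies
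$$y'=\alpha\lambda^2y+\int_\Omega g\cdot\zeta,\qquad\Big|\int_\Omega g\cdot\zeta\Big|\le C\|d^je^{-\lambda d/2}\|_{L^3}\le C\lambda^{-j-1/3}.$$
Multiply by $e^{-\alpha\lambda^2t}$ and integrate over $[0,T]$. Since $\operatorname{Re}\alpha>0$ and $|y(T)|\le C$,
$$|y(0)|\le Ce^{-\lambda^2T\operatorname{Re}\alpha}+C\lambda^{-j-2-1/3},$$
with $C$ independent of $\lambda$.

On the other hand, $v(0)\cdot\zeta$ equals $(1-r^2)^3k$ in case (a) and $(1-r^2)^2\lambda^{-1}(\partial_rk)\,|e_3\times x|^2/r$ in case (b). It is nonnegative, and integrating over $r\ge\frac12$ gives
$$y(0)\ge c\int_0^{1/2}\xi^{j+1}e^{-\lambda\xi}\,d\xi\ge c'\lambda^{-j-2}.$$
The two bounds contradict each other as $\lambda\to\infty$. ∎

The construction in [8] builds (4) into its Galerkin bases. However, its higher-order estimates use multipliers such as $\Delta u$ and $\Delta^2\psi$, which do not belong to those Galerkin spaces, so they are not justified for the approximate solutions.

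## References

1. J. Bergh and J. Löfström, *Interpolation Spaces: An Introduction*, Springer, 1976.
2. R. J. DiPerna and P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, *Invent. Math.* 98 (1989), 511–547.
3. C. L. Fefferman, K. W. Hajduk and J. C. Robinson, Simultaneous approximation in Lebesgue and Sobolev norms via eigenspaces, *Proc. London Math. Soc.* 125 (2022); arXiv:1904.03337.
4. F. Gancedo and E. García-Juárez, Global regularity of 2D density patches for inhomogeneous Navier–Stokes, arXiv:1612.08665.
5. D. Hoff, Global solutions of the Navier–Stokes equations for multidimensional compressible flow with discontinuous initial data, *J. Differential Equations* 120 (1995), 215–254.
6. J. Jang, P. C. Jayanti and I. Kukavica, Small-data global existence of solutions for the Pitaevskii model of superfluidity, arXiv:2305.12496.
7. J. Jang, P. C. Jayanti and I. Kukavica, On the mass transfer in the 3D Pitaevskii model, arXiv:2310.06305.
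8. P. C. Jayanti and K. Trivisa, Local weak solutions to a Navier–Stokes-nonlinear-Schrödinger model of superfluidity, arXiv:2106.04659. Statements and numbering refer to the arXiv text.
9. P. C. Jayanti and K. Trivisa, Uniqueness in a Navier–Stokes-nonlinear-Schrödinger model of superfluidity, arXiv:2109.14083.
10. M. Paicu, P. Zhang and Z. Zhang, Global unique solvability of inhomogeneous Navier–Stokes equations with bounded density, *Comm. Partial Differential Equations* 38 (2013); arXiv:1301.0160.
11. L. P. Pitaevskii, Phenomenological theory of superfluidity near the λ point, *Soviet Physics JETP* 8 (1959), 282–287.
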